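# Weyl singlet and sextet vacua in two-loop QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the real part of the two-loop effective potential of $SU(3)$ QCD with $N_f\le16$ massless quarks in a general constant Abelian chromomagnetic background. We show that at small renormalized coupling it has an exactly Weyl symmetric vacuum, as conjectured by Cho, Pak, Zhang and Zou. The Weyl sextet gives further vacua if and only if $N_f\ge1$. The absolute minimum is the symmetric vacuum for $N_f\le9$ and the sextet for $N_f\ge10$. The main step is to prove that the two-loop term, with negative modes and non-parallel fields included, is finite for all field orientations and too regular to displace either vacuum. In pure gauge theory with a compact simple group, the absolute minimum is Weyl symmetric exactly when the rank is at most three.

## I. Introduction

In the dual superconductor picture of confinement the QCD vacuum carries a color magnetic condensate [1]. The Abelian projection [2] leaves a discrete remnant of the color symmetry, the Weyl group, which permutes the three colors. One would like to know whether the condensate respects this remnant.

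Cho, Pak, Zhang and Zou [3] built classical vacua from Killing vector fields and arranged them into a Weyl sextet and a Weyl singlet. All of these have zero energy, so the classical theory cannot choose among them. Ref. [3] conjectured that the structure survives quantization, and specifically that the two-loop potential has a Weyl symmetric vacuum besides a possible sextet. It left open which would be lower.

The evidence for the conjecture comes from one loop [4, 5]. Flyvbjerg [6] and Cho, Kim and Pak [7] found that the gluon loop is minimized when the two Abelian fields $\mathbf H_3,\mathbf H_8$ are orthogonal and of equal length. Flyvbjerg also treated $SU(4)$, and Walker [8] noted that such an arrangement is impossible with more colors.

At two loops, the logarithm is fixed by the renormalization group [9], and the pure gauge action has been derived with an infrared regulator [10]. The $SU(2)$ theory has been studied at finite temperature [11]. Weyl degenerate minima also occur in a model Lagrangian for self-dual fields [12]. To our knowledge, the relative orientation of $\mathbf H_3$ and $\mathbf H_8$ has not been determined beyond one loop.

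In this paper we prove the two-loop conjecture at small coupling and order the vacua. We use the backgrounds of [6, 7], namely all constant Abelian chromomagnetic fields. Let $V$ be the real part of the minimally subtracted potential through two loops, and let $a=g^2(\mu)/16\pi^2$. A *vacuum* means a strict local minimum of $V$ among these fields, up to space rotations. Our results are as follows.

*For each $N_f=0,\dots,16$ there is $a_0>0$ such that for $0<a<a_0$:*

*(i) $V$ has a Weyl symmetric vacuum, with $\mathbf H_3\perp\mathbf H_8$ and $|\mathbf H_3|=|\mathbf H_8|$ exactly.*

*(ii) For $N_f\ge1$, $V$ also has a sextet of degenerate vacua, in which the fields are parallel and point along a root in color space. For $N_f=0$ these configurations are not local minima.*

*(iii) The absolute minimum is attained only at the symmetric vacuum if $N_f\le9$, and only at the sextet if $N_f\ge10$. Both energies are negative, and*

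$$\frac{V_{\rm sextet}}{V_{\rm singlet}}=\Big[2^{-1/3}\big(\tfrac32\big)^{\nu}\Big]^{1/(1-\nu)}+O(a),\qquad \nu=\frac{2N_f}{33}.\tag{1}$$

*(iv) For pure gauge theory with any compact simple group and small $a$, the absolute minimum is Weyl symmetric if and only if the rank is at most three.*

Section II describes the backgrounds. Section III finds all one-loop vacua in the presence of quarks. Section IV establishes the regularity of the two-loop term, and Section V proves (i)–(iv). Section VI discusses the scope of the results. The propagator estimates are derived in the Appendix.

## II. Cho-Duan-Ge Abelian projection and constant backgrounds

The restricted potential of the Abelian projection leaves the Killing vectors $\hat m_3,\hat m_8$ covariantly constant, and its field strength lies in their plane [2]. We take it as the background, with constant magnetic components $\mathbf H_3,\mathbf H_8$ into which $g$ is absorbed. A gauge transformation makes the $\hat m_i$ constant, and the background solves the classical field equations.

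The three quark colors see the fields

$$\mathbf B_{1,2}=\pm\frac{\mathbf H_3}{2}+\frac{\mathbf H_8}{2\sqrt3},\qquad \mathbf B_3=-\frac{\mathbf H_8}{\sqrt3},$$

and the valence gluons see $\mathbf B_i-\mathbf B_j$. The Weyl group $S_3$ permutes the $\mathbf B_k$. Put $H^2=\mathbf H_3^2+\mathbf H_8^2$ and define the *shape* $x=(x_1,x_2,x_3)$ by

$$|\mathbf B_k|^2=\frac{H^2}{6}(1+x_k),\qquad |\mathbf B_i-\mathbf B_j|^2=\frac{H^2}{2}(1-x_k),\tag{2}$$

where $i,j,k$ are distinct. Then

$$\sum_kx_k=0,\qquad \rho^2\equiv\frac23\sum_kx_k^2=1-\frac{4|\mathbf H_3\times\mathbf H_8|^2}{H^4}.$$

The shapes fill the disc $\rho\le1$, and $(H^2,x)$ fixes the background up to a rotation.

A background is Weyl symmetric when each Weyl transformation can be undone by a rotation. This means $x=0$.

The boundary $\rho=1$ consists of parallel fields. The sextet consists of the fields for which one $\mathbf B_k$ vanishes, so that $x$ is a permutation of

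$$x^*=(-1,\tfrac12,\tfrac12).$$

For a given strength and space direction there are six such fields. Their color directions are $\hat m_3\cos\delta+\hat m_8\sin\delta$ with $\delta=\pi k/3$. These are the angles of the classical sextet in [3].

We shall see that

$$V=\frac{H^2}{64\pi^2}\Big[\frac2a+\kappa\ln\frac{H^2}{\mu^4}+U(x)\Big],\qquad U=U_1+aU_2,\tag{3}$$

where $\kappa=\beta_0+\beta_1a$, $\beta_0=11(1-\nu)$ and $\beta_1=102-38N_f/3$. Take $a$ small enough that $\kappa>0$. At fixed shape, $V$ has a single minimum in $H^2$:

$$H^2=\mu^4\exp\Big[-1-\frac{2/a+U(x)}{\kappa}\Big],\qquad V=-\frac{\kappa H^2}{64\pi^2}.\tag{4}$$

This value increases with $U$. The vacua are therefore the strict local minima of $U$ on the disc, and their energies are ordered as the values of $U$.

## III. Weyl symmetric vacuum structure at one loop

Up to a multiple of $H^2$, the real part of the one-loop term is [4–7, 13]

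$$\frac{11}{96\pi^2}\sum_{i<j}|\mathbf B_i-\mathbf B_j|^2\ln\frac{|\mathbf B_i-\mathbf B_j|^2}{\mu^4}-\frac{N_f}{48\pi^2}\sum_k|\mathbf B_k|^2\ln\frac{|\mathbf B_k|^2}{\mu^4}.$$

By (2), this gives $U_1=\text{const}+\frac{11}{3}f$, where

$$f(x)=\sum_k\psi(x_k),\qquad \psi(s)=(1-s)\ln(1-s)-\nu(1+s)\ln(1+s),\tag{5}$$

and $0\le\nu<1$.

We first minimize on a circle of fixed $\rho>0$, by the equal variable method [14]. The $x_k$ are the roots of $s^3-\frac34\rho^2s-p=0$, where $p=x_1x_2x_3$ ranges over $[-\rho^3/4,\rho^3/4]$. For distinct roots,

$$\frac{df}{dp}=\sum_k\frac{\psi'(x_k)}{\prod_{j\ne k}(x_k-x_j)}.$$

This is a second divided difference of $\psi'$. It is positive because

$$\psi'''(s)=(1-s)^{-2}+\nu(1+s)^{-2}>0.$$

Hence every local minimum has $p=-\rho^3/4$, that is, $x=(-\rho,\rho/2,\rho/2)$ up to a permutation.

On this ray put $F(\rho)=\psi(-\rho)+2\psi(\rho/2)$. Then $F(0)=F'(0)=0$, and

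$$F''(\rho)=\frac{3\big[(1-\nu)(2-\rho^2)-(1+\nu)\rho\big]}{(1-\rho^2)(4-\rho^2)}.$$

The numerator is strictly decreasing. It is positive at $\rho=0$ and equals $-6\nu$ at $\rho=1$. There are two cases.

- If $\nu=0$, then $F$ is strictly increasing, and $F'(1)=\ln4$.
- If $\nu>0$, then $F'$ first rises and then falls to $-\infty$. Thus $F$ has one interior maximum, and its only local minima are $\rho=0$ and $\rho=1$.

The one-loop vacua are therefore the singlet and, when $N_f\ge1$, the sextet. There are no others. We have $f(0)=0$ and

$$f(x^*)=\ln2-\frac{2N_f}{11}\ln\frac32.\tag{6}$$

Since $(3/2)^{18}<2^{11}<(3/2)^{20}$, this is positive for $N_f\le9$ and negative for $N_f\ge10$. The levels cross at $N_f=11\ln2/[2\ln(3/2)]\simeq9.40$.

We shall need the behavior of $f$ near both points. Near the singlet,

$$f=\tfrac34(1-\nu)\rho^2+O(\rho^3).\tag{7}$$

Near $x^*$ put $y=1+x_1$. Then $x_2+x_3=1-y$, and $\rho\le1$ implies $(x_2-x_3)^2\le6y$. Hence $\psi(x_2)+\psi(x_3)=2\psi(\frac12)+O(y)$, and

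$$f=f(x^*)+\nu\,y\ln\frac1y+O(y).\tag{8}$$

The logarithm comes from the quark color that sees no field at $x^*$. It is what makes the sextet a local minimum.

At one loop the result for $N_f\le9$ extends to arbitrary quark masses. Let $v_m(Y)$ be the Heisenberg-Euler potential of a Dirac field of mass $m$, with $Y=|\mathbf B|^2$. Inserting the partial fraction expansion of $\coth$ into Schwinger's integral [13] gives

$$v_m''(Y)=-\frac1{2\pi^2}\sum_{n\ge1}\int_0^\infty ds\;e^{-m^2s}\frac{n^2\pi^2s}{(n^2\pi^2+s^2Y)^3}\;\ge\;v_0''(Y).$$

So $v_m-v_0$ is convex, and at fixed $H^2$ the sum $\sum_k(v_m-v_0)(|\mathbf B_k|^2)$ is smallest at $x=0$. For at most nine quarks of any masses, the symmetric shape is thus the unique absolute one-loop minimum at every field strength.

## IV. Two-loop effective potential

Small coupling alone does not carry these results to two loops. The gluon has a negative mode, the lowest quark Landau level is massless, and some charged fields see no background at boundary points of the disc. We must show that $U_2$ remains bounded and does not dominate (7) or (8). Sections IV.1 and IV.2 apply also to pure gauge theory with any compact simple group.

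### IV.1. Graphs and propagators

We use the background Feynman gauge in $d=4-2\epsilon$ dimensions. Consider a line that sees the field $\mathbf B$, with $b=|\mathbf B|$. Split the separation $z$ of its ends into the part $z_\perp$ in the spatial plane normal to $\mathbf B$ and the remainder $z_\parallel$. The Schwinger phases are linear in the charge and cancel in vacuum graphs. Omitting them, the propagators are built from [13]

$$K(u)=\frac{b^{d/2-1}}{(4\pi u)^{d/2}}\,\frac{u}{\sinh u}\exp\Big(-\frac{bz_\parallel^2}{4u}-\frac{bz_\perp^2}{4}\coth u\Big),$$

$$G_\sigma=\int_0^\infty du\,Ke^{\sigma u},\qquad S=\frac b2\int_0^\infty du\,K\Big(\frac{\gamma\cdot z_\parallel}{u}\,e^{u\Sigma}+\frac{\gamma\cdot z_\perp}{\sinh u}\Big).\tag{9}$$

The ghost line is $G_0$. The gluon line is the sum of $G_0$ and $G_{\pm2}$, each multiplied by its spin projector. The quark line is $S$ up to a constant phase, where $\Sigma$ is the spin matrix along $\mathbf B$ and $\Sigma^2=1$.

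The integrand of $G_2$ contains the Nielsen-Olesen mode

$$L(u)=\frac{2ue^u\,b^{d/2-1}}{(4\pi u)^{d/2}}\exp\Big(-\frac{bz_\parallel^2}{4u}-\frac{bz_\perp^2}{4}\Big).$$

We keep this mode, with the Feynman prescription $-b-i0$ for its squared mass [5, 11]. Concretely, for $u>1$ we integrate $Ke^{2u}-L$ along the real axis and $L$ along the ray

$$u=1+i\tau e^{i\theta},\qquad \tau\ge0,\qquad 0<\theta\le\pi/8.$$

The same prescription amounts to giving the background an infinitesimal positive phase. By scaling, this turns the radial contour in $z$ into the upper half plane, as in complex dilation [15]. We therefore write $z=r\omega$, with $\omega$ a real unit vector and $\arg r=\theta$. The bounds below and Cauchy's theorem show that the result does not depend on $\theta$.

Let $\Gamma(H,\epsilon)$ be the sum of the bare two-loop vacuum graphs. These are the figure-eight and the gluon, ghost and quark sunsets. Each cubic boson vertex carries one covariant derivative. When both derivatives act on one line, we integrate by parts to move one of them to the other lines. Every sunset is then a finite sum of contracted integrals

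$$\int d^dz\;h_1h_2\,G.\tag{10}$$

Here $G$ is a boson line, and each $h$ is either a once differentiated boson line or a quark line. At least one of the three lines is a gluon.

We use the following standard result of two-loop renormalization [16, 17].

**(R)** *On a solution of the classical field equations, $\Gamma$ has only a simple pole at $\epsilon=0$. Its residue is a constant multiple of the classical Lagrangian, fixed by $\beta_1$. The same holds in massless QED [18].*

No one-loop counterterm graph contributes. The renormalizations of the quantum fields cancel between lines and vertices, and the gauge parameter counterterm is proportional to $\delta^d(0)=0$ on such a background. Statement (R) concerns short distances. It is unaffected by the prescription for the negative mode, which changes the propagator only by a smooth solution of the homogeneous equation.

Since $\Gamma$ is homogeneous of degree $d-2$ in the field, (R) gives the form (3) and defines $U_2$, once convergence has been shown.

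### IV.2. Continuity and smoothness

Let $0<|\epsilon|\le\frac1{10}$, let the fields be bounded, and put $t=br^2$. As in [17, 19], we separate each line into a singular and a regular part:

$$G=r^{2-d}P(t)+b^{d/2-1}R(t),\qquad h=r^{1-d}P(t)+b^{d/2}\,r\,R(t).\tag{11}$$

The functions $P,R$ differ from line to line. They are entire in $t$, smooth in $\omega$ and in the direction of $\mathbf B$, and have at most a simple pole at $\epsilon=0$. The term with $P(0)$ is the free line.

Boson lines satisfy

$$|G|\le C|r|^{2-d}e^{-c\sqrt b\,|r|},\qquad |h|\le C|r|^{1-d}e^{-c\sqrt b\,|r|},\tag{12}$$

and quark lines satisfy

$$|S|\le \frac{C|r|^{3-d}}{1+|z_\perp|^2}\qquad(|r|\ge1).\tag{13}$$

In inequalities $d$ means $\operatorname{Re}d$. The constants are uniform as $b\to0$, with $C=O(1/|\epsilon|)$. If $b$ stays away from zero, each derivative in $\mathbf B$ costs at most a power of $|r|$ in the region $|r|\ge1$. These facts are derived in the Appendix.

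We split (10) at $|r|=1$.

*Short distances.* By (11), the radial integrand is a convergent series of powers $r^{p-1}$ with

$$p=(1-n)d+2m,\qquad m=1,2,\dots,$$

where $n\in\{0,1,2,3\}$ is the number of factors $P$. Dimensional regularization assigns to each power the value $e^{i\theta p}/p$. For $n\le1$ we have $\operatorname{Re}p>0$. For $n=2$ and $n=3$, $p$ is an even integer plus $2\epsilon$ and $4\epsilon$ respectively. So the integrated series converges uniformly on $|\epsilon|=\frac1{10}$, and its only pole inside this circle is at $\epsilon=0$.

Every dependence on the direction of a field comes with a positive power of its length. This part is therefore continuous in the background. It is smooth wherever the charged lines see nonzero fields.

*Long distances.* For three boson lines, (12) bounds the radial integrand by $C|r|^{3-2d}$, which is integrable. For the quark sunset use $2|S_1S_2|\le|S_1|^2+|S_2|^2$. Each of the two terms is bounded by

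$$C\,\frac{|r|^{8-3d}}{(1+|z_\perp|^2)^2}.$$

This remains integrable after multiplication by $|r|$. Indeed, the transverse integral converges, and the longitudinal one is at most $\int^\infty|z_\parallel|^{6-2d}\,d|z_\parallel|$ with $d\ge3.8$.

Thus the region $|r|>r_0$ contributes $O(1/r_0)$, uniformly in the background. At fixed $z\ne0$ each line is continuous in $\mathbf B$, including $\mathbf B=0$. So this part is continuous too.

*Figure-eight.* This graph is a sum of products of two coincident limits $b^{d/2-1}R(0)$. It has the same continuity and smoothness as the short distance part.

It follows that $\Gamma$ is meromorphic in $|\epsilon|\le\frac1{10}$, with its only pole at zero. Its finite part

$$\frac1{2\pi i}\oint_{|\epsilon|=1/10}\frac{d\epsilon}{\epsilon}\,\Gamma(H,\epsilon)\tag{14}$$

is continuous in the background. Therefore:

**(A)** *$U_2$ is finite and continuous on the whole compact space of shapes.*

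Next consider smoothness. A sunset with a neutral line depends on a single vector $\mathbf B$. By rotation invariance and scaling it equals a constant times $b^{d-2}$. Any other sunset contains a charged gluon line. If all its lines see nonzero fields, the exponential in (12) allows us to differentiate under the integral any number of times. Therefore:

**(B)** *A graph is smooth in the background wherever all its charged lines see nonzero fields. In particular, $U_2$ is smooth near the symmetric shape.*

### IV.3. Neighborhood of the sextet

Return to $SU(3)$ and set

$$\mathbf B_1=\mathbf b,\qquad \mathbf B_{2,3}=\pm\mathbf n-\tfrac12\mathbf b,\qquad |\mathbf n|=1,\qquad b=|\mathbf b|\to0.$$

Then $H^2=4+3b^2$ and $y=6b^2/H^2$. The only charged lines whose field vanishes at $b=0$ are those of the quark of color 1. There are three kinds of graphs.

1. Graphs without that quark are smooth in $\mathbf b$, by (B).

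2. The graph in which it exchanges a neutral gluon equals $c_0(\epsilon)b^{2-2\epsilon}$. This is a multiple of the two-loop graph of massless QED, so $c_0$ has at most a simple pole by (R).

3. In the remaining graphs that quark appears once, together with a charged gluon line that decays exponentially.

In the third case we expand the other two lines in $\mathbf b$. For the quark of color 1 we use (11):

$$S=r^{1-d}(P_0+tP_1+t^2P_2)+b^{2-\epsilon}rR_0+\cdots,$$

where $P_j,R_j$ are Taylor coefficients in $t$. For $|r|\ge1$ the remainder is $O(b^{5/2}|r|^N)$ for some $N$. This follows from the series when $|t|\le1$, and from (13) and $1\le b^3|r|^6$ when $|t|\ge1$. The gluon line makes this remainder integrable. For $|r|\le1$ the termwise integrated series gives a remainder of the same order in $b$.

Altogether, uniformly on $|\epsilon|=\frac1{10}$,

$$\Gamma=\Gamma|_{b=0}+b\,\ell+b^2c_2+b^{2-\epsilon}c_1+b^{2-2\epsilon}c_0+O(b^{5/2}).\tag{15}$$

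The coefficients are meromorphic in $\epsilon$ and continuous in the direction of $\mathbf b$.

The coefficient $\ell$ is odd under $\mathbf b\to-\mathbf b$. Indeed, by (9) the term $P_1$ is linear in $\Sigma$, and the other contributions are first order Taylor terms. On the other hand, $\Gamma$ is even. Exchanging colors 2 and 3 reverses $\mathbf n$, and a rotation by $\pi$ then reverses both $\mathbf n$ and $\mathbf b$. Hence $\ell=0$.

Suppose $c_1$ had a pole of order $k\ge2$. The residue of (15) would then contain a term $b^2(\ln b)^{k-1}$, which neither $c_0$ nor $c_2$ could cancel. This contradicts (R), by which the residue is a multiple of $4+3b^2$. So $c_1$ has at most a simple pole, and (14) differs from its value at $b=0$ by $O(b^2\ln b)$. Therefore:

**(C)** *Near the sextet, $U_2(x)-U_2(x^*)=O(y\ln\frac1y)$. For $N_f=0$ only graphs of the first kind occur, and the difference is $O(y)$.*

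## V. Weyl representations for quantum vacua

### V.1. $SU(3)$ QCD

The function $U_2$ is Weyl invariant, and by (B) it is smooth at $x=0$. No nonzero linear function on the plane $\sum x_k=0$ is invariant under permutations. So the gradient of $U_2$ vanishes at $x=0$, as in Michel's principle [20]. The symmetric shape is thus stationary for every $a$.

By (7), in a neighborhood of $x=0$ that does not depend on $a$,

$$U(x)-U(0)\ge\Big[\tfrac{11}{6}(1-\nu)-Ca\Big]\rho^2.\tag{16}$$

For small $a$ the bracket is positive. This proves (i).

For $N_f\ge1$, (8) and (C) give, in a fixed neighborhood of $x^*$,

$$U(x)-U(x^*)\ge\Big[\tfrac{11}{6}\nu-Ca\Big]\,y\ln\frac1y.\tag{17}$$

The only shape with $y=0$ is $x^*$. So for small $a$ the sextet is a strict local minimum, at exactly its one-loop shape.

For $N_f=0$, move inward along the ray $\rho=1-y$. By Section III and (C),

$$U(x)-U(x^*)=-\tfrac{11}{3}\,y\ln4+O(ay)+O(y^2).$$

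This is negative for small $a$ and $y$. This proves (ii).

By Section III and (6), the absolute minimum of $f$ is attained only at $x=0$ for $N_f\le9$, and only at the permutations of $x^*$ for $N_f\ge10$. Outside the corresponding neighborhoods in (16) or (17), $f$ exceeds its minimum by a fixed positive amount. By (A), $aU_2$ tends to zero uniformly. For small $a$ the absolute minimum of $U$ therefore lies inside these neighborhoods, where (16) or (17) locates it exactly.

Finally, (4) gives

$$\frac{V_{\rm sextet}}{V_{\rm singlet}}=\exp\Big[-\frac{U(x^*)-U(0)}{\kappa}\Big]=\exp\Big[-\frac{f(x^*)}{3(1-\nu)}\Big]+O(a),$$

which is (1). This proves (iii). For $N_f=0$ the leading ratio is $2^{-1/3}$, in agreement with the one-loop field strengths found in [7].

### V.2. Other gauge groups

For a compact simple group of rank $l$, the background consists of $l$ vectors $\mathbf H_i$. Its shape is the matrix

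$$Q_{ij}=\mathbf H_i\cdot\mathbf H_j/H^2.$$

It is positive semidefinite, has unit trace and has rank at most three. It fixes the background up to scale, rotations and the charge conjugation $\mathbf H_i\to-\mathbf H_i$.

We call the background Weyl symmetric if $Q$ is Weyl invariant. The Weyl group acts irreducibly, so this means $Q=\mathbb 1/l$. Equations (3) and (4) hold with the beta function of the group, and

$$U_1=\text{const}+\frac{22}{3}\sum_{\alpha>0}p_\alpha\ln p_\alpha,\qquad p_\alpha=\alpha^TQ\alpha.$$

Let $l\le3$. Then every positive semidefinite $Q$ of unit trace occurs. The numbers $p_\alpha$ determine $Q$, because the sum of the simple roots in any connected part of the Dynkin diagram is a root. Hence $U_1$ is strictly convex, with positive definite Hessian at $Q=\mathbb 1/l$.

There is no nonzero Weyl invariant linear function on traceless symmetric matrices. So the gradients of $U_1$ and $U_2$ both vanish at $Q=\mathbb 1/l$. Here $U_2$ is smooth by (B), applied to the background $Q^{1/2}$, in which every root sees a nonzero field.

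The analogue of (16) and property (A) now show that the symmetric shape is the unique absolute minimum for small $a$. This covers $SU(2)$, $SU(3)$, $Sp(2)$, $G_2$, $SU(4)$, $Sp(3)$ and $Spin(7)$.

For $l\ge4$, an absolute minimum with $H\ne0$ still exists, by (A) and (4). Its matrix $Q$ has rank at most three, so it cannot equal $\mathbb 1/l$. This completes the proof of (iv).

## VI. Discussion

The singlet and the sextet proposed in [3] for the classical theory both appear as vacua of the two-loop potential. The singlet is always present, while the sextet requires a massless quark. Ref. [3] considered two possible orderings of their energies, and both occur: the singlet is lower up to nine flavors, and the sextet is lower from ten on.

The results have three limitations.

First, we have bounded $U_2$ without evaluating it, so we give no numerical value for $a_0$.

Second, the minimum (4) in the field strength belongs to the truncated potential. As at one loop, it lies where the running coupling is no longer small. The statements about the shape do not depend on (4). At fixed $H^2$ one may choose $\mu^4=H^2$, and they then hold for every sufficiently strong field by asymptotic freedom. If the theory has an infrared fixed point, only this form of the result should be given physical meaning.

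Third, we minimize the real part of the potential over constant Abelian magnetic fields. We do not remove the Nielsen-Olesen instability, and we do not treat the self-dual fields of [12]. Whether the nonperturbative vacuum is Weyl symmetric remains open.

## Appendix: Notations, useful relations

**Angular integration.** After indices are contracted, the integrand of (10) depends on $\omega$ only through its three spatial components $\boldsymbol\omega$. The angular integral is then an integral over the unit ball with weight $(1-\boldsymbol\omega^2)^{(d-5)/2}$, times a constant holomorphic in $d$. It converges for $\operatorname{Re}d>3$.

**Derivation of (11).** For $u<1$, the integrand of $G_\sigma$ is $b^{d/2-1}u^{-d/2}e^{-t/4u}$ times a function holomorphic in $|u|<\pi$ and entire in $t$ and $bz_\perp^2$. Expand this function in powers $u^k$ and use

$$\int_0^1du\,u^{\lambda-1}e^{-t/4u}=\Gamma(-\lambda)\Big(\frac t4\Big)^\lambda+\sum_{j\ge0}\frac{(-t/4)^j}{j!\,(\lambda-j)},\qquad\lambda=k-1+\epsilon,$$

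where $\Gamma(-\lambda)$ is Euler's function. The first term contributes to $P$ and the second to $R$. The sum over $k$ converges because the Taylor coefficients decay geometrically and $|\lambda-j|\ge|\epsilon|$.

The remaining $u$-integrals converge uniformly for bounded $t$ and $bz_\perp^2$, so they contribute only to $R$. Applying the covariant derivative $\partial_\mu\pm\frac i2F_{\mu\nu}z_\nu$ gives the second formula in (11).

The quark line is treated in the same way, with $\lambda$ lowered by one. Its integral at large $u$ converges like $\int du\,u^{-d/2}$.

**Derivation of (12).** For $|t|\le1$ the bounds follow from (11). On all the contours used, $|\arg(t/u)|\le\frac\pi2-\theta$. On the complex ray, $|u|\ge\cos\theta$ and $|e^u|=e^{1-\tau\sin\theta}$. On the real axis, $Ke^{2u}-L$ decays like $e^{-u}$.

Hence each boson integrand, divided by $b^{d/2-1}$, is bounded by powers of $|u|$ and $|t|$ times

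$$\exp(-c|u|-c|t|/|u|).$$

Since $|u|+|t|/|u|\ge2|t|^{1/2}$, the integral decays exponentially in $|t|^{1/2}$. This proves (12).

Differentiation in $\mathbf B$ at $b\ne0$ produces only powers of $|t|$, $1/|u|$ and $\coth u$. The inverse powers of $u$ are absorbed by the exponential, which gives the statement about derivatives. The same reasoning applies to the quark line.

**Derivation of (13).** The quark line obeys the bound (12) for $h$, except for its lowest Landau level at $u>1$. Put $\xi=b|z_\parallel|^2$ and $\eta=b|z_\perp|^2$. The exceptional term is bounded by

$$Cb^{d/2}|z_\parallel|e^{-c\eta}\int_1^\infty du\,u^{-d/2}e^{-c\xi/u}\le Cb^{(d-1)/2}(1+\xi)^{(3-d)/2}e^{-c\eta}\le Cb\,|r|^{3-d}e^{-c'\eta}.$$

The last step uses $(1+\xi)(1+\eta)\ge|t|$. For bounded $b$ we have $be^{-c'\eta}\le C/(1+|z_\perp|^2)$. For $|r|\ge1$ we also have $|r|^{-2}\le2/(1+|z_\perp|^2)$. Together these give (13).
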